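\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{para}[lem]{}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\pd}{pd}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\pinf}{{\perp_\infty}}
\newcommand{\ra}{\rightarrow}

\begin{document}

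\begin{center}
{\large\bf A short proof of the Wang--Li--Hu theorem on kernels\\ of complete hereditary cotorsion pairs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\medskip
\begin{quote}
Wang, Li and Hu described, in six equivalent ways, the complete hereditary cotorsion pairs whose kernel is $\Add T$ for an $n$-tilting module $T$. In this paper we prove their theorem over an arbitrary ring with no tools beyond long exact sequences and the Horseshoe Lemma. The argument has three by-products. It removes a hypothesis from one of the six conditions, it gives a criterion that does not mention Gorenstein projective modules, and it dualizes to cotilting modules.
\end{quote}

\section{\bf Introduction}

A tilting module $T$ over a ring $R$ determines a complete hereditary cotorsion pair with right-hand class $T^\pinf$. Angeleri H\"ugel and Coelho \cite[Theorem 4.1]{AC} recognized the pairs $(\cA,\cB)$ that arise in this way by two properties: the modules in $\cA$ have bounded projective dimension, and the kernel $\cK=\cA\cap\cB$ is closed under direct sums. For such a pair, $\cK$ is the class $\Add T$ of direct summands of direct sums of copies of $T$.

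Other cotorsion pairs can have the same kernel. Wang, Li and Hu \cite{WLH} showed that strongly Gorenstein projective modules account for the difference, and applied this to finitistic dimensions, Wakamatsu tilting modules and Gorenstein rings. Pairs of the form (4) below were later called \emph{tilting-like} by Moradifar and \v{S}aroch \cite{MS}; see also \cite{WLWH}. Our aim is a short proof of the main result of \cite{WLH}. In its statement, $\cP_n$ and $\GP_n$ consist of the modules of projective, respectively Gorenstein projective, dimension at most $n$.

\begin{thm}[{\cite[Theorem 1.1]{WLH}}]\label{thm:main}
Fix a ring $R$, an integer $n\geq0$, and a complete hereditary cotorsion pair $(\cA,\cB)$ of $R$-modules with kernel $\cK$. The next three conditions are equivalent.
\begin{enumerate}
\item[(1)] There is an $n$-tilting module $T$ with $\cK=\Add T$.
\item[(2)] $\cK$ is closed under direct sums, $\cK\subseteq\cP_n$ and $\cA\subseteq\GP_n$.
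\item[(3)] $\cK\subseteq\cP_n$, and $\cB=T^\pinf\cap\cX^\pinf$ for some $n$-tilting module $T$ and some class $\cX$ of strongly Gorenstein projective modules.
\end{enumerate}
Suppose in addition that $\cB=G^\pinf$ for a module $G$, and fix any $n$-th syzygy $\Omega^nG$. Then each of the next three conditions is equivalent to {\rm(1)--(3)}.
\begin{enumerate}
\item[(4)] $\cB=T^\pinf\cap N^\pinf$ for some $n$-tilting module $T$ and some strongly Gorenstein projective module $N$.
\item[(5)] $\cK$ is closed under direct sums, and $\Omega^nG$ is a direct summand of some strongly Gorenstein projective module $M\in\cA$.
\item[(6)] $\cK$ is closed under direct sums, and $(\Omega^nG)^\pinf=N^\pinf$ for some strongly Gorenstein projective module $N\in\cA$.
\end{enumerate}
\end{thm}

The only earlier proof we know is the one in \cite{WLH}. It passes through auxiliary cotorsion pairs and depends on the following results:
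\begin{itemize}
\item the Eklof--Trlifaj theorem \cite{ET} and the resulting description of cotorsion pairs by transfinite filtrations \cite{GT};
\item the closure of Gorenstein projective modules under transfinite extensions \cite{EIJ}, and Holm's theorems on Gorenstein projective dimension \cite{H};
\item the fact that a strongly Gorenstein projective module generates a projective cotorsion pair (quoted in \cite[Lemma 2.4]{WLH});
\item the description of tilting classes \cite{B} and of the kernels of tilting cotorsion pairs \cite{AC}.
\end{itemize}
We invoke none of these, and no cotorsion pair other than $(\cA,\cB)$ appears. Instead we work with the single class
$$\cW=\{Y\mid \Ext^i_R(A,Y)=0 \text{ for all } A\in\cA \text{ and } i>n\}.$$
When $\cB=G^\pinf$, this class is $(\Omega^nG)^\pinf$, so (6) says that $\cW=N^\pinf$ and makes $\cW$ resolving. Once $\cW$ is resolving, the inclusion $\cK\subseteq\cP_n$ follows from the splitting of one short exact sequence. The splitting of another leads from (3) or (4) straight back to (1). These observations replace \cite[Lemma 2.2 and Proposition 3.3]{WLH}, where the transfinite arguments enter.

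The constructions of the modules $N$ and $T$ are not new. The first is that of \cite[Lemma 3.2]{WLH}, which uses the summation trick of Bennis and Mahdou \cite[Theorem 2.7]{BM}. The second goes back to \cite{AR,AC} and is also used in \cite{WLH}, as is the dimension shift along $\Add T$-resolutions. The class $\cW$ consists of the modules of $\cB$-coresolution dimension at most $n$, a dimension studied in \cite{AM}. We prove everything we need about these objects.

As a first application of the proof, we obtain two further equivalent conditions. See \ref{proof:extra}.

\begin{thm}\label{thm:extra}
Conditions {\rm(1)--(3)} of Theorem \ref{thm:main} are also equivalent to each of the following.
\begin{enumerate}
\item[$(3')$] $\cB=T^\pinf\cap\cX^\pinf$ for some $n$-tilting module $T$ and some class $\cX$ of strongly Gorenstein projective modules.
\item[(7)] $\cK$ is closed under direct sums and $\cW$ is resolving.
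\end{enumerate}
\end{thm}

For $n=0$ we have $\cW=\cB$, and (7) is a form of the known characterization of projective cotorsion pairs; see \cite{Gi}. The second application is the cotilting counterpart of Theorem \ref{thm:main}, which is Theorem \ref{thm:dual}.

The paper is arranged as follows. Section 2 fixes terminology and records three elementary lemmas. Theorem \ref{thm:main} is proved in Section 3, and the two applications are given in Section 4.

\section{\bf Preliminaries}

All modules are left modules over an associative unital ring $R$.

\vspace{2mm}
\noindent{\bf Notation.} For a class $\cC$ of modules and an integer $m\geq0$, put
$$\cC^{\perp_{>m}}=\{Y\mid\Ext^i_R(C,Y)=0\text{ for all }C\in\cC\text{ and }i>m\},\qquad \cC^\pinf=\cC^{\perp_{>0}}.$$
The class ${}^\pinf\cC$ is defined symmetrically, and braces around a single module are omitted. We write $\Omega^mX$ for the $m$-th syzygy in a chosen projective resolution of $X$, with $\Omega^0X=X$. A class is \emph{resolving} if it contains the class $\cP_0$ of projective modules and is closed under extensions and kernels of epimorphisms.

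The first lemma is immediate from the long exact sequences of $\Ext$. For $m=0$ its exact sequence is read as an isomorphism $Y\cong Z$.

\begin{lem}[Dimension shifting]\label{lem:shift}
Let $0\ra Y\ra D_0\ra\cdots\ra D_{m-1}\ra Z\ra0$ be exact, let $X$ be a module and let $i\geq1$.
\begin{enumerate}
\item If all $D_j\in X^\pinf$, then $\Ext^i_R(X,Z)\cong\Ext^{m+i}_R(X,Y)$.
\item If all $D_j\in{}^\pinf X$, then $\Ext^i_R(Y,X)\cong\Ext^{m+i}_R(Z,X)$.
\end{enumerate}
In particular, $\Ext^i_R(\Omega^mZ,X)\cong\Ext^{m+i}_R(Z,X)$ for all modules $Z$ and $X$.
\end{lem}

\noindent{\bf Cotorsion pairs.} Two classes form a \emph{cotorsion pair} $(\cA,\cB)$ if each is the full $\Ext^1_R$-orthogonal of the other, with $\cA$ in the first variable \cite{GT}. Both classes are then closed under extensions and direct summands, and $\cA$ contains $\cP_0$ and is closed under direct sums. The pair is \emph{hereditary} if $\cB=\cA^\pinf$; in this case $\cA$ is closed under syzygies, by Lemma \ref{lem:shift}. It is \emph{complete} if every module $Y$ occurs in exact sequences $0\ra Y\ra B\ra A\ra0$ and $0\ra B'\ra A'\ra Y\ra0$ with $A,A'\in\cA$ and $B,B'\in\cB$.

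\vspace{2mm}
\noindent{\bf Gorenstein projective modules.} A module is \emph{Gorenstein projective} if it is a cycle of an exact complex $\mathbf P$ of projectives such that $\Hom_R(\mathbf P,Q)$ is exact for all $Q\in\cP_0$; see \cite{H}. The cohomology groups of $\Hom_R(\mathbf P,Q)$ are the groups $\Ext^1_R(Z,Q)$, with $Z$ a cycle of $\mathbf P$. So $Z_0$ is Gorenstein projective exactly when there are exact sequences
\begin{equation}\label{eq:GP}
0\ra Z_i\ra P_i\ra Z_{i+1}\ra0\quad(i\in\mathbb Z),\qquad P_i\in\cP_0,\quad \Ext^1_R(Z_i,\cP_0)=0.
\end{equation}
The class $\GP_n$ consists of the modules with a resolution of length at most $n$ by Gorenstein projective modules. In \eqref{eq:GP} we have $\Ext^j_R(Z_0,Q)\cong\Ext^1_R(Z_{1-j},Q)=0$ for $j\geq1$ and $Q\in\cP_0$. Hence Lemma \ref{lem:shift}(2) gives
\begin{equation}\label{eq:GPn}
\cP_0\subseteq(\GP_n)^{\perp_{>n}}.
\end{equation}

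A module $N$ is \emph{strongly Gorenstein projective} \cite{BM} if one and the same sequence serves for all $i$ in \eqref{eq:GP}. That is, $\Ext^1_R(N,\cP_0)=0$ and there is an exact sequence $0\ra N\ra P\ra N\ra0$ with $P$ projective. The following facts are well known; compare \cite[Lemma 2.4]{WLH}.

\begin{lem}\label{lem:SGP}
Let $\cX$ be a class of strongly Gorenstein projective modules. Then $\cX^{\perp_{>m}}=\cX^\pinf$ for every $m\geq0$. This class is resolving and contains all modules of finite projective dimension.
\end{lem}

\begin{proof}
Each $N\in\cX$ is its own syzygy, so $\Ext^i_R(N,-)\cong\Ext^{i+1}_R(N,-)$ for $i\geq1$. This proves the equality. The class $\cX^\pinf$ is closed under extensions and contains $\cP_0$. By Lemma \ref{lem:shift}(1) it therefore contains every module with a finite projective resolution. The kernel of an epimorphism between two of its members lies in $\cX^{\perp_{>1}}=\cX^\pinf$.
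\end{proof}

\noindent{\bf Tilting modules.} A module $T$ is \emph{$n$-tilting} \cite{AC} if
\begin{enumerate}
\item[(T1)] $\pd_RT\leq n$;
\item[(T2)] $\Add T\subseteq T^\pinf$;
\item[(T3)] there is an exact sequence $0\ra R\ra T_0\ra\cdots\ra T_r\ra0$ with all $T_j\in\Add T$.
\end{enumerate}
In \cite{WLH} it is required that $r=\pd_RT$, but this changes nothing. Indeed, suppose $r>\pd_RT$ and let $L=\ker(T_{r-1}\ra T_r)$. Then $\Ext^1_R(T_r,L)\cong\Ext^r_R(T_r,R)=0$, so $L\in\Add T$ and the sequence can be shortened. It can also be lengthened by zeros, so we may take for $r$ any integer $\geq\pd_RT$.

We need just one standard property of tilting modules; see \cite{AC,B}.

\begin{lem}\label{lem:tilt}
If $T$ is $n$-tilting and $Y\in T^\pinf$, then there is an exact sequence $0\ra Y'\ra T^{(I)}\ra Y\ra0$ with $Y'\in T^\pinf$.
\end{lem}

\begin{proof}
Let $I=\Hom_R(T,Y)$ and let $e\colon T^{(I)}\ra Y$ be the evaluation map. Every map to $Y$ from a module in $\Add T$ factors through $e$. The cokernel $L$ of $R\ra T_0$ in (T3) has a finite coresolution by modules in $\Add T\subseteq{}^\pinf Y$, so $\Ext^1_R(L,Y)=0$ by Lemma \ref{lem:shift}(2). Thus every map $R\ra Y$ factors through $T_0$, hence through $e$, and $e$ is surjective. As $\Hom_R(T,e)$ is surjective and $T^{(I)},Y\in T^\pinf$, the long exact sequence shows that $\ker e\in T^\pinf$.
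\end{proof}

\section{\bf Proof of Theorem \ref{thm:main}}

From now on $(\cA,\cB)$, $\cK$ and $n$ are as in Theorem \ref{thm:main}, and $\cW=\cA^{\perp_{>n}}$. Note that $\cK\subseteq\cB\subseteq\cW$. Starting from any $A_0\in\cA$, completeness provides exact sequences
\begin{equation}\label{eq:cores}
0\ra A_i\ra D_i\ra A_{i+1}\ra0\qquad(i\geq0)
\end{equation}
with $A_{i+1}\in\cA$ and $D_i\in\cB$. Here $D_i\in\cK$, because $\cA$ is closed under extensions.

\begin{lem}\label{lem:W}
\begin{enumerate}
\item Let $0\ra Y\ra B_0\ra\cdots\ra B_{n-1}\ra Z\ra0$ be exact with all $B_j\in\cB$. Then $Y\in\cW$ if and only if $Z\in\cB$.
\item If $\cB=G^\pinf$, then $\cW=(\Omega^nG)^\pinf$.
\end{enumerate}
\end{lem}

\begin{proof}
For any class $\cS$ with $\cB=\cS^\pinf$, Lemma \ref{lem:shift}(1) shows that $Y\in\cS^{\perp_{>n}}$ if and only if $Z\in\cB$. Taking $\cS=\cA$ gives (1). By completeness, every module $Y$ begins such a sequence. So taking $\cS=\{G\}$ gives $\cW=G^{\perp_{>n}}=(\Omega^nG)^\pinf$.
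\end{proof}

The next lemma supplies the strongly Gorenstein projective modules.

\begin{lem}\label{lem:N}
Assume that $\cK\subseteq\cP_n$ and $\cP_0\subseteq\cW$, and let $A\in\cA$. Then $A\in\GP_n$, and any given $\Omega^nA$ is a direct summand of a strongly Gorenstein projective module in $\cA$.
\end{lem}

\begin{proof}
Form \eqref{eq:cores} with $A_0=A$, and continue it to $i<0$ by a projective resolution of $A$. Then $A_i\in\cA$ and $D_i\in\cP_n$ for all $i\in\mathbb Z$. Choose syzygies $Z_i=\Omega^nA_i\in\cA$, with $Z_0$ the given one. The Horseshoe Lemma yields exact sequences
$$0\ra Z_i\ra P_i\ra Z_{i+1}\ra0\qquad(i\in\mathbb Z),$$
in which $P_i$ is an $n$-th syzygy of $D_i$ and hence projective. For $Q\in\cP_0\subseteq\cW$ we have $\Ext^1_R(Z_i,Q)\cong\Ext^{n+1}_R(A_i,Q)=0$. So $Z_0$ is Gorenstein projective by \eqref{eq:GP}, and $A\in\GP_n$. Now put $N=\bigoplus_iZ_i\in\cA$. Then $\Ext^1_R(N,\cP_0)=0$, and the direct sum of the displayed sequences is $0\ra N\ra\bigoplus_iP_i\ra N\ra0$.
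\end{proof}

The tilting module comes from the following proposition.

\begin{prop}\label{prop:T}
Assume that $\cW$ is resolving and $\cK$ is closed under direct sums. Then $\cK\subseteq\cP_n$, and $\cB=T^\pinf\cap\cW$ for some $n$-tilting module $T$.
\end{prop}

\begin{proof}
Let $K\in\cK$. As $K\in\cW$ and $\cW$ is resolving, $\Omega^{n+1}K\in\cW$. As $K\in\cA$, it follows that
$$\Ext^1_R(\Omega^nK,\Omega^{n+1}K)\cong\Ext^{n+1}_R(K,\Omega^{n+1}K)=0.$$
So $\Omega^nK$ is a direct summand of a projective module, and $K\in\cP_n$.

Splice the first $n$ sequences \eqref{eq:cores} for $A_0=R$ into $0\ra R\ra D_0\ra\cdots\ra D_{n-1}\ra A_n\ra0$. Since $R\in\cW$, Lemma \ref{lem:W}(1) gives $A_n\in\cB$. Hence $T=D_0\oplus\cdots\oplus D_{n-1}\oplus A_n$ lies in $\cK$ and satisfies (T3). The inclusion $\Add T\subseteq\cK$ gives (T1) and (T2).

We have $\cB\subseteq T^\pinf\cap\cW$ because $T\in\cA$. Conversely, let $Y\in T^\pinf\cap\cW$. Applying Lemma \ref{lem:tilt} $n$ times, we get an exact sequence $0\ra Y'\ra T'_{n-1}\ra\cdots\ra T'_0\ra Y\ra0$ with all $T'_j\in\Add T\subseteq\cB\subseteq\cW$. Then $Y'\in\cW$ because $\cW$ is resolving, and so $Y\in\cB$ by Lemma \ref{lem:W}(1).
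\end{proof}

We can now prove the theorem, along the cycles $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$ and $(2)\Rightarrow(5)\Rightarrow(6)\Rightarrow(4)\Rightarrow(1)$.

\begin{para}\label{proof:main}{\bf Proof of Theorem \ref{thm:main}.}
$(1)\Rightarrow(2)$. The class $\cK=\Add T$ is closed under direct sums and lies in $\cP_n$. Take a direct sum of copies of the sequence (T3), with $r=n$. By Lemma \ref{lem:W}(1), every free module belongs to $\cW$, and so $\cP_0\subseteq\cW$. Lemma \ref{lem:N} now gives $\cA\subseteq\GP_n$.

\smallskip
$(2)\Rightarrow(3)$. By \eqref{eq:GPn} we have $\cP_0\subseteq\cW$, so Lemma \ref{lem:N} applies. Let $\cX$ be the class of all strongly Gorenstein projective modules in $\cA$. For each $A\in\cA$, the module $\Omega^nA$ is a direct summand of a member of $\cX$. This gives the first inclusion in
\begin{equation}\label{eq:sandwich}
\cX^\pinf\subseteq\cW\subseteq\cX^{\perp_{>n}}=\cX^\pinf.
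\end{equation}
The second holds because $\cX\subseteq\cA$, and the equality is Lemma \ref{lem:SGP}. Thus $\cW=\cX^\pinf$ is resolving, and (3) follows from Proposition \ref{prop:T}.

\smallskip
$(3)\Rightarrow(1)$ and $(4)\Rightarrow(1)$. We use only the equality $\cB=T^\pinf\cap\cX^\pinf$, with $\cX=\{N\}$ in case (4). This equality gives $\Add T\subseteq\cA$, while (T2) and Lemma \ref{lem:SGP} give $\Add T\subseteq\cB$. Conversely, let $K\in\cK$. By Lemma \ref{lem:tilt} there is an exact sequence
$$0\ra K'\ra T^{(I)}\ra K\ra0$$
with $K'\in T^\pinf$. Its last two terms lie in the resolving class $\cX^\pinf$, so $K'$ does too. Hence $K'\in\cB$, and the sequence splits because $K\in\cA$. So $K\in\Add T$.

\smallskip
$(2)\Rightarrow(5)$. Since $\cB=G^\pinf$, we have $G\in\cA$. Again $\cP_0\subseteq\cW$ by \eqref{eq:GPn}, so we may apply Lemma \ref{lem:N} to $G$.

\smallskip
$(5)\Rightarrow(6)$. Take $N=M$. By Lemmas \ref{lem:W}(2) and \ref{lem:SGP},
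$$M^\pinf\subseteq(\Omega^nG)^\pinf=\cW\subseteq M^{\perp_{>n}}=M^\pinf.$$

\smallskip
$(6)\Rightarrow(4)$. By the same two lemmas, $\cW=N^\pinf$ is resolving. Proposition \ref{prop:T} gives (4).\hfill$\Box$
\end{para}

\begin{rem}
The proof shows that a module $T$ as in (3) or (4) satisfies $\cK=\Add T$. Hence $T^\pinf=\cK^\pinf$, and any one module $T$ satisfying (1) can be used in (3) and (4) as well.
\end{rem}

\section{\bf Applications}

\begin{para}\label{proof:extra}{\bf Proof of Theorem \ref{thm:extra}.}
The implication $(3)\Rightarrow(3')$ is trivial, and $(3')\Rightarrow(1)$ was proved in \ref{proof:main}. The implication $(2)\Rightarrow(7)$ follows from \eqref{eq:sandwich} and Lemma \ref{lem:SGP}. If (7) holds, then $\cP_0\subseteq\cW$, and $\cK\subseteq\cP_n$ by Proposition \ref{prop:T}. So Lemma \ref{lem:N} gives (2).\hfill$\Box$
\end{para}

We turn to the dual result. Fix an injective cogenerator $E$, and let $\Prod C$ consist of the direct summands of products of copies of a module $C$. Call $C$ \emph{$n$-cotilting} \cite{AC} if it has injective dimension at most $n$, $\Prod C\subseteq{}^\pinf C$, and $E$ has a finite resolution by modules in $\Prod C$. Gorenstein injective and strongly Gorenstein injective modules are defined by reversing the arrows in Section 2. Let $\mathcal I_n$ and $\mathcal{GI}_n$ consist of the modules of injective, respectively Gorenstein injective, dimension at most $n$.

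\begin{thm}\label{thm:dual}
For $(\cA,\cB)$, $\cK$ and $n$ as in Theorem \ref{thm:main}, the next three conditions are equivalent.
\begin{enumerate}
\item[(1)] There is an $n$-cotilting module $C$ with $\cK=\Prod C$.
\item[(2)] $\cK$ is closed under products, $\cK\subseteq\mathcal I_n$ and $\cB\subseteq\mathcal{GI}_n$.
\item[(3)] $\cA={}^\pinf C\cap{}^\pinf\mathcal Y$ for some $n$-cotilting module $C$ and some class $\mathcal Y$ of strongly Gorenstein injective modules.
\end{enumerate}
Suppose in addition that $\cA={}^\pinf G$, and fix any $n$-th cosyzygy $\Omega^{-n}G$ of $G$. Then each of the next three conditions is equivalent to {\rm(1)--(3)}.
\begin{enumerate}
\item[(4)] $\cA={}^\pinf C\cap{}^\pinf N$ for some $n$-cotilting module $C$ and some strongly Gorenstein injective module $N$.
\item[(5)] $\cK$ is closed under products, and $\Omega^{-n}G$ is a direct summand of some strongly Gorenstein injective module in $\cB$.
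\item[(6)] $\cK$ is closed under products, and ${}^\pinf(\Omega^{-n}G)={}^\pinf N$ for some strongly Gorenstein injective module $N\in\cB$.
\end{enumerate}
\end{thm}

\begin{proof}
Sections 2 and 3 use only that the category of $R$-modules is abelian, that it has exact direct sums, and that $R$ is a projective generator. The opposite category has the same properties with $E$ in place of $R$, since products of modules are exact. In it, $(\cB,\cA)$ is a complete hereditary cotorsion pair with kernel $\cK$. The assertion is Theorem \ref{thm:main} for this pair, with $(3')$ in place of (3).
\end{proof}

\end{document}
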